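\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\djoin}{\mathbin{\dot{\bowtie}}}
\newcommand{\jjoin}{\mathbin{\hat{\bowtie}}}
\newcommand{\modulus}{\mathbin{\%}}
\newcommand{\poly}{\mathrm{poly}}

\title{One Family of Triples Blows Up Family Algebra Operations\\ on BDDs and ZDDs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binary decision diagrams (BDDs) and their zero-suppressed variant (ZDDs) store families of
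sets in compressed form, and family algebra supplies the operations for manipulating them.
Nakamura, Nishino, and Denzumi showed that each of fifteen such operations can turn
polynomial-sized inputs into an output that has exponential size under every order of
elements. Their proof rests on known lower bounds for two Boolean functions and transfers
these bounds to the outputs through several further lemmas. In this paper, we give a short
proof that relies on no earlier result. All fifteen instances come from the triples
$\{x_{i+j},y_i,y_j\}$ with cyclic indices, and one pigeonhole argument bounds all outputs,
for all orders, for BDDs and ZDDs together. The proof also gives stronger parameters:
$O(m)$ elements, inputs of size $O(m^3)$, and outputs of size at least $2^m$. Hence every
output is exponential in the number of elements, which answers a question posed by those
authors.
\end{abstract}

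\section{Introduction}
The feasible solutions of a combinatorial problem form a family of sets that is often too
large to list. A \emph{binary decision diagram} (\emph{BDD})~\cite{bryant86} or a
\emph{zero-suppressed binary decision diagram} (\emph{ZDD})~\cite{minato93} may still hold
such a family in little space. The diagram is typically assembled from simpler ones by the
operations of \emph{family algebra}~\cite{minato94,knuth11}, so it matters how much one
operation can cost.

Union, intersection, difference, and symmetric difference take polynomial
time~\cite{minato93}. In contrast, each operation in Table~\ref{tb:operations} can produce
an exponentially large diagram, and reordering the elements does not
help~\cite{nakamura24}. Our aim is to derive this theorem from a single elementary example.

\begin{table}[tbp]
\centering
\caption{The fifteen operations and our instances. The families in the last column are
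defined in Section~\ref{ssec:idea}.}
\label{tb:operations}
\footnotesize
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
\toprule
Operation & Definition & Instance\\
\midrule
Join $\calF\sqcup\calG$ & $\{F\cup G\mid F\in\calF,\,G\in\calG\}$ & $\calT\sqcup 2^U$\\
Disjoint join $\calF\djoin\calG$ & $\{F\cup G\mid F\in\calF,\,G\in\calG,\,F\cap G=\emptyset\}$ & $\calT\djoin 2^U$\\
Joint join $\calF\jjoin\calG$ & $\{F\cup G\mid F\in\calF,\,G\in\calG,\,F\cap G\neq\emptyset\}$ & $\calT\jjoin 2^U$\\
Meet $\calF\sqcap\calG$ & $\{F\cap G\mid F\in\calF,\,G\in\calG\}$ & $\overline{\calT}\sqcap 2^U$\\
Delta $\calF\boxplus\calG$ & $\{F\oplus G\mid F\in\calF,\,G\in\calG\}$ & $\calT\boxplus\calC_{s-3}$\\
\midrule
Quotient $\calF/\calG$ & $\{S\mid\forall G\in\calG: S\cup G\in\calF\wedge S\cap G=\emptyset\}$ & $\calR/\calT_0'$\\
Remainder $\calF\modulus\calG$ & $\calF\setminus(\calG\sqcup(\calF/\calG))$ & $\calR\modulus\calT_0'$\\
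\midrule
Restrict $\calF\bigtriangleup\calG$ & $\{F\in\calF\mid\exists G\in\calG: G\subseteq F\}$ & $2^U\bigtriangleup\calT$\\
Permit $\calF\oslash\calG$ & $\{F\in\calF\mid\exists G\in\calG: F\subseteq G\}$ & $2^U\oslash\overline{\calT}$\\
Nonsuperset $\calF\searrow\calG$ & $\{F\in\calF\mid\forall G\in\calG: G\nsubseteq F\}$ & $2^U\searrow\calT$\\
Nonsubset $\calF\nearrow\calG$ & $\{F\in\calF\mid\forall G\in\calG: F\nsubseteq G\}$ & $2^U\nearrow\overline{\calT}$\\
\midrule
Maximal $\calF^\uparrow$ & the inclusion-maximal members of $\calF$ & $(\overline{\calT\cup\calC_s})^\uparrow$\\
Minimal $\calF^\downarrow$ & the inclusion-minimal members of $\calF$ & $(\calT\cup\calC_s)^\downarrow$\\
\midrule
Minimal hitting set $\calF^\sharp$ & $\{S\mid\forall F\in\calF: S\cap F\neq\emptyset\}^\downarrow$ & $(\calT\cup\calC_{s+1})^\sharp$\\
Closure $\calF^\cap$ & $\{\bigcap_{F\in\calF'}F\mid\calF'\subseteq\calF\}$ & $(\overline{\calT\cup\calY})^\cap$\\
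\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}
The theorem is due to Nakamura, Nishino, and Denzumi~\cite{nakamura24}, who also trace the
origin of each operation. For the first seven operations in Table~\ref{tb:operations}, they
use $O(m)$ elements and inputs of size $O(m^3)$, and obtain outputs of size
$\Omega(2^{m/5}/m)$, or $\Omega(2^{m/5}/\poly(m))$ for quotient and remainder. This part
invokes Bryant's lower bound for the hidden weighted bit function~\cite{bryant91}. For the
other eight, they use $O(m^2)$ elements and inputs of size $O(m^4)$, and obtain outputs of
size $\Omega(2^m/\poly(m))$. This part invokes the lower bound for the permutation
function~\cite[\S7.1.4, Theorem~K]{knuth11}. They first fix an order, and then revisit each
operation with a conditioning lemma to cover all orders. We know of no other proof of the
full theorem. We keep two of their ideas: a quotient intersects subfamilies marked by extra
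elements, and inclusions are easy to control among sets of one cardinality.

The techniques in our lower bound are classical. Diagram size is measured by counting
subfunctions, as in Sieling and Wegener~\cite{sieling93}. Averaging over shifts to defeat
every partition of the variables is the argument for the shifted equality function in
communication complexity~\cite[Chapter~7]{kushilevitz97}; see also Lam and
Ruzzo~\cite{lam92} and Bryant's bound for multiplication~\cite{bryant91}. Hayase and
Imai~\cite{hayase96} showed that a monotone function with a short disjunctive normal form
can require exponential BDDs. Razgon~\cite{razgon14} and Bova and Slivovsky~\cite{bova14}
obtained bounds for monotone formulas from matchings that cross a cut of the order, the
latter with expander graphs. What we add is an example and a list of instances for which
one such argument, without expanders, covers every operation.

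\subsection{Our Contribution}
We prove the following, where $Z_<(\calF)$ and $B_<(\calF)$ are the sizes of the smallest
ZDD and BDD of $\calF$ under the order $<$.

\begin{theorem}\label{thm:main}
For every operation in Table~\ref{tb:operations} and every $m\ge2$, there are input families
such that
\begin{enumerate}
\item[\rm(i)] their base set has at most $32m$ elements,
\item[\rm(ii)] under one common order, their ZDDs and BDDs have size $O(m^3)$, and
\item[\rm(iii)] the output $\calH$ satisfies $Z_<(\calH)\ge2^m$ and $B_<(\calH)\ge2^m$ for
every order $<$.
\end{enumerate}
\end{theorem}

This implies all the bounds of~\cite{nakamura24} listed above. In particular, none of these
operations can be carried out in worst-case polynomial time, even by an algorithm that may
choose the order of its output.

The simplification comes from never determining the output family. We only check how it
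behaves on certain \emph{test sets}, and there all fifteen outputs answer the same question.
As a result, we need no imported lower bound, no lemma on conditioning or on the size of a
difference or intersection, and no separate treatment of element orders or of BDDs.

\section{Preliminaries}

\subsection{Decision Diagrams}
Fix a base set $V$ of $n$ elements with a total order $<$. A \emph{diagram} is a rooted
directed acyclic graph whose sinks are the terminals $\top$ and $\bot$. Each other node has a
label in $V$, a \emph{lo-child}, and a \emph{hi-child}, and labels strictly increase along
paths. The \emph{size} is the number of nodes.

A set $S\subseteq V$ determines a path from the root, which moves to the hi-child when the
current label is in $S$ and to the lo-child otherwise. Read as a BDD, the diagram accepts $S$
if this path ends at $\top$. Read as a ZDD, it accepts $S$ if, in addition, every element of
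$S$ occurs as a label on the path. The diagram represents the family of accepted sets.

\subsection{Width}
A \emph{prefix} is an initial segment $P$ of $V$ under $<$. For a family $\calF\subseteq2^V$
and a set $L\subseteq P$, the \emph{residual} of $L$ at $P$ is
$\{R\subseteq V\setminus P\mid L\cup R\in\calF\}$. The \emph{width} $W_<(\calF)$ is the
maximum, over all prefixes, of the number of distinct residuals at that prefix. The next
fact is standard (cf.~\cite{sieling93,knuth11}); we prove it for completeness.

\begin{lemma}\label{lem:width}
Both $Z_<(\calF)$ and $B_<(\calF)$ lie between $W_<(\calF)-1$ and $nW_<(\calF)+2$.
\end{lemma}
\begin{proof}
Take a diagram for $\calF$, a prefix $P$, and $L\subseteq P$. Follow the path of $L$ to the
first node that has no label in $P$. This node determines the residual of $L$, unless the
diagram is a ZDD and the path has skipped an element of $L$, in which case the residual is
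empty. So the number of residuals is at most the size plus one.

Conversely, create a node for each prefix $P\neq V$ and each residual at $P$, labeled with
the first element $v\notin P$. If it is the residual of $L$, let its lo- and hi-child be the
residuals of $L$ and $L\cup\{v\}$ at $P\cup\{v\}$; these do not depend on the choice of $L$.
At $P=V$, use $\top$ for the residual $\{\emptyset\}$ and $\bot$ for $\emptyset$. No path
skips an element, so this diagram is both a BDD and a ZDD for $\calF$.
\end{proof}

\section{Blow-Up Operations}

\subsection{High-Level Idea}\label{ssec:idea}
Fix $m\ge2$. Let $X=\{x_k\mid k\in\mathbb{Z}_{8m}\}$, $Y=\{y_i\mid i\in\mathbb{Z}_{8m}\}$, and
$U=X\cup Y$. Our \emph{triples} are the members of
\[
  \calT=\bigl\{\{x_{i+j},y_i,y_j\}\bigm| i,j\in\mathbb{Z}_{8m},\ i\neq j\bigr\}.
\]
The family $\calT$ is small enough to list. However, a diagram must be large if it decides
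whether a given set contains a triple. Each $x_k$ selects a matching on $Y$, and for every
order one of these matchings has many pairs across the middle. For $S\subseteq U$, write
$\overline S=U\setminus S$.

\begin{definition}
A \emph{test set} consists of one element of $X$ and $2m$ elements of $Y$; its cardinality is
$s=2m+1>3$. It is \emph{blocked} if it contains a triple, and \emph{free} otherwise. A family
$\calH$ over a base set $V\supseteq U$ \emph{detects triples} if one of the four conditions
\[
  S\in\calH,\qquad S\notin\calH,\qquad \overline S\in\calH,\qquad \overline S\notin\calH
\]
holds for every blocked test set $S$ and for no free test set $S$.
\end{definition}

We now define the remaining families in Table~\ref{tb:operations}. For $\calF\subseteq2^U$,
let $\overline{\calF}=\{\overline F\mid F\in\calF\}$. Let $\calC_k$ be the family of
$k$-element subsets of $U$, and let $\calY=\{\{y\}\mid y\in Y\}$. The base set is $U$, except
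for quotient and remainder. For these two it is $U\cup U'$, where $U'=\{u'\mid u\in U\}$ is a
disjoint copy of $U$. Writing $A'$ for the copy of $A\subseteq U$, we put
\[
  \calR=\{S\cup A'\mid S,A\subseteq U,\ \text{and } A=\emptyset\text{ or }A\nsubseteq S\},
  \qquad
  \calT_0'=\{T'\mid T\in\calT\}\cup\{\emptyset\}.
\]

The following lemmas are proved in Sections~\ref{ssec:operations}, \ref{ssec:order},
and~\ref{ssec:inputs}, respectively.

\begin{lemma}\label{lem:outputs}
The output of every instance in Table~\ref{tb:operations} detects triples.
\end{lemma}

\begin{lemma}\label{lem:lower}
If $\calH$ detects triples, then $W_<(\calH)\ge\binom{2m}{m}$ for every order $<$.
\end{lemma}

\begin{lemma}\label{lem:inputs}
The inputs of every instance in Table~\ref{tb:operations} have width $O(m^2)$ under a common
order.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The base set has $16m$ or $32m$ elements, which is (i). Lemmas~\ref{lem:width}
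and~\ref{lem:inputs} give (ii). Lemmas~\ref{lem:width}, \ref{lem:outputs},
and~\ref{lem:lower} give (iii), since $\binom{2m}{m}=\prod_{i=1}^m\frac{m+i}{i}>2^m$ for
$m\ge2$.
\end{proof}

\subsection{Proofs for Individual Operations}\label{ssec:operations}
Here we prove Lemma~\ref{lem:outputs}. Throughout, $S$ is a test set and $T$ ranges over
triples.

\subsubsection{Join, Disjoint Join, Joint Join, Meet, and Delta}
Each of the three joins of $\calT$ with $2^U$ consists of the supersets of triples: if
$T\subseteq F$, then $F$ is both the disjoint union $T\cup(F\setminus T)$ and the overlapping
union $T\cup F$. So each contains $S$ iff $S$ is blocked.

The meet $\overline{\calT}\sqcap2^U$ consists of the subsets of the sets $\overline T$, so it
contains $\overline S$ iff $S$ is blocked.

The delta $\calT\boxplus\calC_{s-3}$ contains $S$ iff $|S\oplus T|=s-3$ for some $T$. As
$|S\oplus T|=s+3-2|S\cap T|$, this holds iff $S$ is blocked.

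\subsubsection{Quotient and Remainder}
The set $S$ is disjoint from every member of $\calT_0'$. Moreover, $S\cup\emptyset\in\calR$,
and $S\cup T'\in\calR$ iff $T\nsubseteq S$. Hence $S\in\calR/\calT_0'$ iff $S$ is free.

The only member of $\calT_0'$ contained in $S$ is $\emptyset$, so
$S\in\calT_0'\sqcup(\calR/\calT_0')$ iff $S\in\calR/\calT_0'$. Since $S\in\calR$, we get
$S\in\calR\modulus\calT_0'$ iff $S$ is blocked.

\subsubsection{Restrict, Permit, Nonsuperset, and Nonsubset}
By definition, each of $S\in2^U\bigtriangleup\calT$, \ $S\notin2^U\searrow\calT$, \
$\overline S\in2^U\oslash\overline{\calT}$, and $\overline S\notin2^U\nearrow\overline{\calT}$
says that $S$ is blocked.

\subsubsection{Maximal and Minimal}
We have $S\in\calC_s$. As $s>3$, the members of $\calT\cup\calC_s$ properly contained in $S$
are exactly the triples in $S$. Thus $S\in(\calT\cup\calC_s)^\downarrow$ iff $S$ is free.
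Complementation reverses inclusion, so
$\overline S\in(\overline{\calT\cup\calC_s})^\uparrow$ iff $S$ is free.

\subsubsection{Minimal Hitting Set and Closure}
The set $\overline S$ hits every member of $\calT\cup\calC_{s+1}$ iff $S$ contains no member
of it, that is, iff $S$ is free. No proper subset of $\overline S$ is a hitting set, because
its complement has at least $s+1$ elements. Thus
$\overline S\in(\calT\cup\calC_{s+1})^\sharp$ iff $S$ is free.

By De Morgan's law, $\overline S\in(\overline{\calT\cup\calY})^\cap$ iff $S$ is a union of
triples and singletons from $\calY$. The singletons cover all of $S$ except its one element
of $X$, and that element belongs to every triple in $S$. So $S$ is such a union iff it is
blocked. This completes the proof of Lemma~\ref{lem:outputs}.\qed

\subsection{Lower Bound for Every Element Order}\label{ssec:order}
\begin{proof}[Proof of Lemma~\ref{lem:lower}]
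Given the order, take a prefix $P$ that contains exactly $4m$ elements of $Y$. There are
$16m^2$ pairs $(y_i,y_j)$ with $y_i\in P$ and $y_j\notin P$, and $i+j$ takes at most $8m$
values. Hence some $2m$ of these pairs have the same sum $k$. Call them
$(a_1,b_1),\dots,(a_{2m},b_{2m})$. Once $k$ is fixed, each element of $Y$ has at most one
partner. So the pairs are disjoint, and the only triple containing $x_k$ and either of
$a_t,b_t$ is $\{x_k,a_t,b_t\}$.

For $m$-element subsets $I,J$ of $\{1,\dots,2m\}$, consider the test set
\[
  S_{I,J}=\{x_k\}\cup\{a_t\mid t\in I\}\cup\{b_t\mid t\notin J\}.
\]
It is blocked iff $I\setminus J\neq\emptyset$, that is, iff $I\neq J$.

The part of $S_{I,J}$ inside $P$ depends only on $I$, and the part outside $P$ depends only
on $J$, on whichever side $x_k$ lies. The same is true of $\overline{S_{I,J}}$. Write
$L_I\cup R_J$ for this splitting of $S_{I,J}$ or of $\overline{S_{I,J}}$, according to which
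of the two occurs in the condition by which $\calH$ detects triples. If $I\neq J$, then
$S_{I,J}$ is blocked and $S_{J,J}$ is free, so exactly one of $L_I\cup R_J$ and $L_J\cup R_J$
belongs to $\calH$. Therefore the $\binom{2m}{m}$ sets $L_I$ have distinct residuals at $P$.
\end{proof}

\subsection{Polynomially Bounded Inputs}\label{ssec:inputs}
\begin{proof}[Proof of Lemma~\ref{lem:inputs}]
Under any order, the empty family, $2^U$, and $\calC_k$ have width $O(m)$, because the
residual of $L$ depends only on $|L|$. Adding one set $F$ to a family raises the width by at
most one, because only the residual of $F\cap P$ changes. Replacing $\calF$ with
$\overline{\calF}$ preserves the width, because it only complements $L$ within $P$ and the
members of each residual within $U\setminus P$. Since $|\calT|\le64m^2$ and $|\calY|=8m$,
every input other than $\calR$ has width $O(m^2)$ under every order.

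For $\calR$, place each $u'$ immediately after $u$. The residual of $L$ at $P$ is then
determined by three bits: whether $L$ meets $U'$, whether some $u'\in L$ has $u\notin L$, and
whether the last element of $P$ is in $L$. So the width is at most $8$.
\end{proof}

\subsection{Discussion}
First, Nakamura et al.\ asked whether restrict and similar operations can yield size
$\Omega(\alpha^n/\poly(n))$ with $\alpha>1$ on $n$ elements; their examples give only
$2^{\Omega(\sqrt n)}$~\cite[Section~3.5]{nakamura24}. Theorem~\ref{thm:main} gives a positive
answer for all fifteen operations. For restrict itself, one could also deduce this from the
expander bound of~\cite{bova14}.

Second, apart from quotient and remainder, our inputs are small under \emph{every} order, as
Section~\ref{ssec:inputs} shows. For these thirteen operations, the blow-up thus occurs
whichever order is in use.

Finally, our proof bypasses a small error in the treatment of minimal hitting sets
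in~\cite{nakamura24}. There, the minimal sets of cells hitting all rows and columns of an
$m\times m$ array are identified with the permutation matrices. But for $m=3$, the set
$\{(1,1),(1,2),(2,3),(3,3)\}$ is also minimal. That argument can be repaired by intersecting
the output with the family of $m$-element sets, as its authors do for closure.

\section{Conclusion}
We reproved the exponential blow-up of fifteen family algebra operations on BDDs and ZDDs,
for all element orders, from one family of triples and one counting argument. The outputs
are exponential in the number of elements. In terms of the input size $N$, our bound is
$2^{\Omega(N^{1/3})}$, and we have not tried to optimize this exponent. Determining the
exact worst-case growth of each operation is a natural next step.

\end{document}
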